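\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\eps{{\varepsilon}}
\def\tO{{\widetilde O}}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Few planar sets have the same distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many non-congruent sets of $n$ points in $\R^d$ can have the same multiset of distances? This problem goes back to Lemke, Skiena and Smith. The answer is polynomial in $n$ on the line, while in every higher dimension the known upper bound is $n^{O(n)}$. We show that in the plane the answer is at most $(\log n)^{O(n)}$. The proof combines the Guth--Katz bound on distance quadruples, which comes from counting intersections of lines in $\R^3$, with a sampling argument that recovers most of a set from a small part of it.

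We also give a construction of $n^{\Omega(n)}$ such sets in every dimension $d\ge3$. Thus the answer is $n^{\Theta(n)}$ precisely when $d\ge 3$. The exact order of growth in the plane remains open.
\end{abstract}

\section{Introduction}
Let $P$ be a set of $n$ points in $\R^d$. The {\it distance distribution} of $P$ is the function
$$
\mu_P(r):=\#\{(a,b)\in P\times P\mid |a-b|=r\},\qquad r\ge0,
$$
where $|\cdot|$ is the Euclidean norm. It records the distances in $P$ and their multiplicities, but not which pair of points spans which distance. Two sets are {\it homometric} if they have the same distance distribution. Let $H_d(n)$ denote the largest number of pairwise non-congruent, homometric $n$-point sets in $\R^d$. This is the largest number of solutions that the problem of reconstructing a set from its unlabeled distances can have. That problem arises in crystallography, in DNA mapping and in the study of nanostructures; see \cite{Dux,LSS}.

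A generic set of $n\ge d+2$ points is determined by its distance distribution, as shown by Boutin and Kemper~\cite{BK}. For arbitrary sets, the problem of estimating $H_d(n)$ was studied by Lemke, Skiena and Smith~\cite{SSL,LSS}. On the line, homometric sets are described by factorizations of polynomials (see Rosenblatt and Seymour~\cite{RS}), and $H_1(n)$ is bounded by a polynomial in $n$~\cite{LSS}. In the plane this is no longer true: examples on a circle, from \cite{LSS}, give $H_2(n)\ge\exp(n^{c/\log\log n})$ for some $c>0$ and infinitely many $n$.

For fixed $d\ge2$ one has $H_d(n)\le n^{O(n)}$, because a point is determined by its distances to the points of an affine basis, and each distance has at most $n^2$ possible values. To our knowledge, no upper bound of the form $n^{o(n)}$ was known for any $d\ge2$, and neither was a lower bound of the form $n^{\Omega(n)}$.

\paragraph{Our results.}
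We decide, in every dimension, whether the bound $n^{O(n)}$ is of the right order. Our main result says that in the plane it is not. No general position assumption is needed.

\begin{thm}\label{main}
There is an absolute constant $C_0$ such that, for every $n\ge3$, at most $(\log n)^{C_0n}$ pairwise non-congruent sets of $n$ points in $\R^2$ have the same distance distribution.
\end{thm}

Theorem~\ref{main} does not determine the order of $H_2(n)$, and we do not know whether $H_2(n)$ is subexponential. However, a short counting construction shows that the theorem has no analogue in higher dimensions.

\begin{thm}\label{main2}
For every $d\ge3$ there is $c_d>0$ such that, for all large $n$,
$$
H_d(n)\ge\left(\frac{c_d\,n^{d/2-1}}{(\log n)^{d/2}}\right)^{n}.
$$
\end{thm}

Together, the two theorems show that $\log H_d(n)=\Theta(n\log n)$ if and only if $d\ge3$.

To prove Theorem~\ref{main}, we view the distance distribution as a system of quadratic equations, with one equation for each distance and one $0$--$1$ unknown for each possible location of a point. The theorem of Guth and Katz~\cite{GK} implies that, up to logarithmic factors, there are as many equations as unknowns. At a cost of $(\log n)^{O(1)}$ choices per point, we can therefore make the system overdetermined. We then show that a solution of an overdetermined system is essentially determined by a small sample of its points.

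The paper is organized as follows. In Section~\ref{sec:fam}, we show that every family of homometric sets has a subfamily in which points are only weakly correlated. In Section~\ref{sec:GK}, we apply the Guth--Katz bound to limit the possible locations. In Section~\ref{sec:samples}, we collect properties of random samples, and in Section~\ref{sec:over} we use them to treat overdetermined systems. Sections~\ref{sec:proof} and~\ref{sec:grid} contain the proofs of Theorems~\ref{main} and~\ref{main2}.

\section{Families of homometric sets}\label{sec:fam}
Until the end of Section~\ref{sec:proof}, we fix the distance distribution $\mu$ of a set of $n$ points in the plane. We will repeatedly use the fact that two distinct circles have at most two common points.

Fix points $o_1\ne o_2$ with $\mu(|o_1-o_2|)>0$. Every set with distribution $\mu$ has a congruent copy that contains $o_1$ and $o_2$. The distances from a point of this copy to $o_1$ and $o_2$ lie in the support of $\mu$, which has at most $\binom n2+1$ elements. Hence all these copies lie in one set $U$ of at most $n^4$ points. Let $\F$ be the family of all subsets of $U$ with distribution $\mu$. It suffices to bound $|\F|$.

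Logarithms are natural unless indicated otherwise. Put
$$
\ell:=\log n,\qquad \eps:=\ell^{-A},\qquad L:=\eps^{-5},
$$
where $A$ is a sufficiently large absolute constant, and assume that $n$ is large in terms of $A$. We write $\tO(X)$ for a quantity of absolute value at most $\ell^cX$, where $c$ is an absolute constant {\it that does not depend on $A$}.

For a nonempty family $\G\subset\F$, let $Z=Z(\G)$ be the intersection of its members, and put
$$
\Phi(\G):=\log|\G|+|Z(\G)|\log L.
$$
If a subfamily contains a fraction $\gamma$ of the members of $\G$, then passing to it decreases $\Phi$ by at most $\log(1/\gamma)$. Our aim is to reach a family with a single member without decreasing $\Phi$ too much.

For a uniformly random $P\in\G$, write
$$
\nu(x):=\Pr[x\in P],\qquad \nu(x,y):=\Pr[x,y\in P],\qquad C(x,y):=\nu(x,y)-\nu(x)\nu(y).
$$
Note that $\sum_x\nu(x)=n$, and that $C(x,y)=0$ if $x$ or $y$ lies in $Z$. Terms with a zero denominator are omitted from all sums.

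The following lemma combines the extremal choice of a spread subfamily, as in Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, with the pinning argument of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}.

\begin{lem}\label{regular}
Every nonempty $\G\subset\F$ has a nonempty subfamily $\G'$, with $\Phi(\G')\ge\Phi(\G)-4n/\ell$, for which the following hold.

\noindent
(a) For every $x\notin Z$ we have $\nu(x)\le e/L\le\eps$.

\noindent
(b) We have $C=C^++C^0$, where $C^+$ and $C^0$ are symmetric matrices with disjoint supports, $0\le C^+(x,y)\le\nu(y)$, $C^+(x,x)\ge\nu(x)/2$ for $x\notin Z$, and
$$
\sum_{x,y}C^+(x,y)=\tO(n),\qquad \sum_{x,y}\frac{C^0(x,y)^2}{\nu(x)\nu(y)}=\tO(n).
$$
\end{lem}
\begin{proof}
Given a family, choose a uniform member $P$, and then choose two independent uniform points $x_1,x_2\in P$. Let $\G'$ maximize
$$
\Psi:=\Phi-\frac{n}{\ell^2}\Ent(x_1)
$$
over the nonempty subfamilies of $\G$, where $\Ent$ denotes Shannon entropy. Since $0\le\Ent(x_1)\le4\ell$, we have $\Phi(\G')\ge\Phi(\G)-4n/\ell$.

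Suppose that $0<\nu(x)=\tau<1$. Split $\G'$ according to whether $x\in P$, and average over the two parts with weights $\tau$ and $1-\tau$. On average, the logarithm of the size decreases by the binary entropy of $\tau$, which is at most $\tau\log(e/\tau)$. The size of $Z$ increases by at least $\tau$, and $\Ent(x_1)$ does not increase. Maximality gives $\tau\log L\le\tau\log(e/\tau)$, which proves (a).

Next, condition on $x_2$. Given $x_2=x$, the set $P$ is uniform among the members of $\G'$ that contain $x$. On average, the logarithm of the size decreases by $\Ent(x_2)-\log n\le4\ell$, and $\Ent(x_1)$ decreases by the mutual information $I$ of $x_1$ and $x_2$. The size of $Z$ does not decrease. Maximality gives $I\le4\ell^3/n$, that is,
$$
\sum_{x,y}\nu(x)\nu(y)\,\varphi\!\left(\frac{\nu(x,y)}{\nu(x)\nu(y)}\right)=n^2I\le4\ell^3n,
\qquad\text{where }\varphi(t):=t\log t-t+1.
$$
Let $C^+$ consist of the entries of $C$ for which $\nu(x,y)>2\nu(x)\nu(y)$, and let $C^0$ consist of the others. We have $\varphi(t)\ge(t-1)/3$ for $t>2$, and $\varphi(t)\ge(t-1)^2/3$ for $0\le t\le2$. This bounds the two sums in (b). Finally, $C^+(x,y)\le\nu(x,y)\le\nu(y)$, and $C^+(x,x)=\nu(x)-\nu(x)^2$ for $x\notin Z$, by (a).
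\end{proof}

We call a family {\it regular} if it satisfies (a) and (b). For a regular family, (b) and the Cauchy--Schwarz inequality give
\begin{equation}\label{Cbounds}
\sum_{x,y}|C(x,y)|=\tO(n^{3/2}),\qquad \sum_{x,y}\frac{C(x,y)^2}{\nu(y)}=\tO(n).
\end{equation}

\section{Distance quadruples and possible locations}\label{sec:GK}
We recall a theorem of Guth and Katz. Its proof uses the framework of Elekes and Sharir~\cite{ES}, in which pairs of equal distances become pairs of intersecting lines in $\R^3$.

\begin{thm}[{\bf Guth and Katz~\cite[Proposition 2.2]{GK}}]\label{gk}
A set of $N\ge2$ points in the plane has $O(N^3\log N)$ quadruples $(x,a,b,c)$ with $|x-a|=|b-c|$.
\end{thm}

We call a pair $(x,a)$ {\it $\lambda$-popular} if $\mu(|x-a|)>\lambda$. Pairs are always ordered, and we allow $x=a$. The next lemma distributes the possible locations among sets $V_j$, so that the larger $V_j$ is, the less popular its pairs are.

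\begin{lem}\label{containers}
There are a nonempty family $\F'\subset\F$ and sets $V_{j_0},\ldots,V_J\subset U$, with $2^{j_0}\ge L/(2e)$ and $J=O(\ell)$, such that the following hold.

\noindent
(a) $\Phi(\F')\ge\Phi(\F)-4n\log(1/\eps)-O(n)$.

\noindent
(b) Every $P\in\F'$ is contained in $Z(\F')\cup\bigcup_jV_j$, and $|V_j|\le\eps^42^{j+1}n+n+1$.

\noindent
(c) For every $P\in\F'$ and every $j$, the set $P\cap V_j$ has at most $n^2/(2\ell^4)$ pairs that are $\lambda_j$-popular, where $\lambda_j:=\ell^{13}n/2^j$.
\end{lem}
\begin{proof}
Pass to a regular subfamily of $\F$ by Lemma~\ref{regular}. Put $j_0:=\lfloor\log_2(L/e)\rfloor$ and $J:=\lceil3\log_2n\rceil$. Partition $U\setminus Z$ into the sets
$$
T_j:=\{x\mid 2^{-j-1}<\nu(x)\le2^{-j}\}\quad(j_0\le j<J),\qquad T_J:=\{x\mid\nu(x)\le2^{-J}\}.
$$
Since $\sum_x\nu(x)=n$ and $|U|\le n^4$, we have $|T_j|\le2^{j+1}n$ for all $j$.

At most $n^2/\lambda_j=2^jn/\ell^{13}$ values $r$ satisfy $\mu(r)>\lambda_j$. By the Cauchy--Schwarz inequality and Theorem~\ref{gk}, the number of $\lambda_j$-popular pairs in $T_j$ is
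$$
O\left(\bigl(2^jn\,\ell^{-13}\cdot(2^jn)^3\ell\bigr)^{1/2}\right)=O(4^jn^2\ell^{-6}).
$$
Each of them has $\nu(x,a)\le4^{-j}+|C(x,a)|$. By \eqref{Cbounds}, the expected number of $\lambda_j$-popular pairs in $P\cap T_j$ is $O(n^2\ell^{-6})$. We sum over $j$ and apply Markov's inequality. It follows that at least half of the members have, for every $j$, at most $n^2/(2\ell^4)$ such pairs. We keep only these members.

Now choose, independently for each $j$, a uniformly random subset $V_j\subset T_j$ of size $\min\{|T_j|,\lceil\eps^4|T_j|\rceil+n\}$. A given set of $m\le n$ points of $T_j$ lies in $V_j$ with probability at least $\eps^{4m}$. Hence, for some choice, at least a fraction $\eps^{4n}$ of the remaining members lie in $Z\cup\bigcup_jV_j$. These members form $\F'$.
\end{proof}

\section{Random samples}\label{sec:samples}
In this section we fix a set $W\subset U$ and numbers $K,\lambda$ that satisfy
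\begin{equation}\label{over}
|W|\le K,\qquad K\ge n,\qquad \lambda\ge1,\qquad K\lambda\le\eps^3n^2 .
\end{equation}
We identify points and subsets of $W$ with their indicator functions. For functions $g,h$ on $W$, put
$$
(g\circ h)(r):=\sum_{|x-a|=r}g(x)h(a).
$$
This operation is symmetric and bilinear, and $P\circ P=\mu$ for every $P\in\F$ with $P\subset W$.

Fix such a set $P$, and put $\alpha:=\ell^{-2}$. Let $S_0,S_1,S_2,S_3$ be independent random subsets of $P$, each containing every point independently with probability $\alpha$. Put
$$
s_i:=\alpha^{-1}S_i,\qquad \xi_i:=s_i-P .
$$
The variables $\xi_i(a)$, for $a\in P$, are independent. They have mean zero, and both their variance and their absolute value are at most $1/\alpha$.

\begin{lem}\label{hyper}
Let $F$ be a polynomial of degree at most two in the variables $\xi_i(a)$, with values in a Euclidean space. Then $\|F\|^2=\tO(\E\|F\|^2)$ with probability at least $1-n^{-10}$.
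\end{lem}
\begin{proof}
Put $q:=10\ell$. By hypercontractivity for product spaces \cite[Theorem 10.21]{OD}, every coordinate $F_m$ of $F$ satisfies $\|F_m\|_{L^q}\le(q/\alpha)\|F_m\|_{L^2}$. The triangle inequality in $L^{q/2}$ then gives $(\E\|F\|^q)^{2/q}\le(q/\alpha)^2\E\|F\|^2$. By Markov's inequality, $\|F\|^2$ exceeds $e^2(q/\alpha)^2\E\|F\|^2$ with probability at most $e^{-q}$.
\end{proof}

We also need the following result from linear algebra.

\begin{lem}[{\bf Cohen et al.~\cite[Lemma 1]{Coh}}]\label{reweight}
Let $M$ be a real matrix with at most $K$ columns, and let $\eps>0$. One can multiply the rows of $M$ by numbers in $[0,1]$, all but at most $K/\eps$ of them equal to $1$, so that the orthogonal projection onto the column space of the new matrix has all its diagonal entries at most $\eps$.
\end{lem}

\paragraph{A projection defined by the first sample.}
Call $r>0$ {\it rich} if some circle of radius $r$ contains more than $\eps n$ points of $W$. Let $R$ be the set of all $r>0$ that are not rich and satisfy
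$$
1\le\mu(r)\le\lambda,\qquad (W\circ s_0)(r)\le\eps n .
$$
Apply Lemma~\ref{reweight} to the matrix whose rows are indexed by $R$ and whose columns are the vectors $b\circ s_0$, for $b\in W$. Denote the multipliers by $w(r)$, and put $w(r):=0$ for $r\notin R$. Define
$$
B(g,h):=\bigl(w(r)\,(g\circ h)(r)\bigr)_{r\in R}.
$$
Let $Q$ be the orthogonal projection onto the span of the vectors $B(b,s_0)$, for $b\in W$, and let $\Pi:=\mathrm{Id}-Q$. Then
\begin{equation}\label{proj}
\Pi B(b,s_0)=0\quad(b\in W),\qquad Q_{rr}\le\eps\quad(r\in R).
\end{equation}
We fix one choice of $w$ for each $S_0$, so that $R,w,B,Q,\Pi$ depend on $P$ only through $S_0$. The purpose of $\Pi$ is to remove the effect of points that are centers of circles with many points of $P$.

For $x,b,a,c\in W$, put $k(x,b;a,c):=w(|x-a|)^2$ if $|x-a|=|b-c|$, and $k(x,b;a,c):=0$ otherwise. Then $0\le k\le1$, and
$$
\langle B(x,g),B(b,h)\rangle=\sum_{a,c}k(x,b;a,c)\,g(a)h(c).
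$$

\begin{lem}\label{lost}
If $|S_0|\le2\alpha n$, then the sum of $\mu(r)$ over all $r$ with $\mu(r)\le\lambda$ and $w(r)<1$ is at most $4\eps^2n^2$.
\end{lem}
\begin{proof}
By \eqref{over} we have $\lambda\le\eps^3n<\mu(0)$ and $K\le\eps^3n^2$. There are fewer than $m:=\lfloor\eps n/2\rfloor$ rich values. Indeed, $m$ circles with more than $\eps n$ points of $W$ each would cover at least $m(\eps n-m)>K$ points. Since $\sum_r(W\circ s_0)(r)\le2Kn$, at most $2K/\eps$ values have $(W\circ s_0)(r)>\eps n$. At most $K/\eps$ values in $R$ have $w(r)<1$. The sum is therefore at most $\lambda(\eps n+3K/\eps)\le4\eps^2n^2$.
\end{proof}

\begin{lem}\label{good}
There are $S_0,\ldots,S_3\subset P$, each of size at most $2\alpha n$, such that, for every $b\in W$,
\begin{align}
\|QB(b,\xi_1)\|^2&=\tO(\eps n),\label{g1}\\
\sum_{x\in W}\langle B(x,\xi_1),B(b,\xi_1)\rangle^2&=\tO(n^2),\label{g2}\\
\langle\Pi B(b,s_3),B(\xi_1,\xi_2)\rangle^2&=\tO(\eps n^2),\label{g3}\\
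\sum_{x\in W}\langle B(x,\xi_3),\Pi B(b,s_1+s_2)\rangle^2&=\tO(\eps n^2),\label{g4}\\
\sum_{x\in W}\langle B(x,\xi_1+\xi_2),\Pi B(b,P)\rangle^2&=\tO(\eps n^2).\label{g5}
\end{align}
\end{lem}
\begin{proof}
We show that random samples have these properties with high probability. The bound on the sizes follows from Chernoff's inequality. For the rest we apply Lemma~\ref{hyper} $O(n^4)$ times, in each case after conditioning on the samples that are not named as random. So it suffices to bound second moments.

We begin with two auxiliary estimates. With $S_i$ random, we have $\E\|b\circ\xi_i\|^2\le n/\alpha$. Hence $\|B(b,\xi_i)\|^2\le\|b\circ\xi_i\|^2=\tO(n)$. By \eqref{proj}, $\Pi B(b,P)=-\Pi B(b,\xi_0)$ and $\Pi B(b,s_i)=\Pi B(b,\xi_i-\xi_0)$. Therefore
\begin{equation}\label{short}
\|\Pi B(b,P)\|^2=\tO(n),\qquad \|\Pi B(b,s_i)\|^2=\tO(n).
\end{equation}
Next, put $D:=W\circ P$. Let $r>0$ be a value in the support of $\mu$ that is not rich. Then $(W\circ\xi_0)(r)=\sum_{a\in P}m_a\xi_0(a)$, where $0\le m_a\le\eps n$ and $\sum_am_a=D(r)$. With $S_0$ random, its second moment is at most $\eps nD(r)/\alpha$. For $r\in R$ we get $D(r)\le\eps n+\tO\bigl(\sqrt{\eps nD(r)}\bigr)$, and so
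\begin{equation}\label{degree}
D(r)=\tO(\eps n)\qquad(r\in R).
\end{equation}

For \eqref{g1}, let $S_1$ be random. By \eqref{proj}, the expectation of the left-hand side is at most $\eps n/\alpha$.

For \eqref{g2}, let $S_1$ be random, and put $N(x):=\sum_{a\in P}k(x,b;a,a)$. We separate the terms with $a=c$ from the others in $\sum_{a,c}k(x,b;a,c)\xi_1(a)\xi_1(c)$. This gives
$$
\E\langle B(x,\xi_1),B(b,\xi_1)\rangle^2\le2\alpha^{-4}N(x)^2+4\alpha^{-2}\sum_{a,c\in P}k(x,b;a,c).
$$
The sum $\sum_xN(x)^2$ is at most the number of triples $(x,a,a')\in W\times P\times P$ with $|x-a|=|b-a|\in R$ and $|x-a'|=|b-a'|$. For $a\ne a'$ there are at most two choices of $x$, and for $a=a'$ there are at most $\eps n$. Hence $\sum_xN(x)^2\le3n^2$. By \eqref{degree}, we also have $\sum_{x\in W}\sum_{a,c\in P}k(x,b;a,c)=\tO(\eps n^2)$. This proves \eqref{g2}.

For \eqref{g3}, let $S_1,S_2$ be random. For any fixed $y\in\R^R$,
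$$
\E\langle y,B(\xi_1,\xi_2)\rangle^2\le\alpha^{-2}\sum_{r\in R}\mu(r)y(r)^2\le\alpha^{-2}\lambda\|y\|^2.
$$
We take $y=\Pi B(b,s_3)$, and use \eqref{short} and $\lambda\le\eps n$.

Finally, let $\xi$ be $\xi_3$, with $S_3$ random, or $\xi_1+\xi_2$, with $S_1,S_2$ random. For any fixed $y\in\R^R$, \eqref{degree} gives
$$
\E\sum_{x\in W}\langle B(x,\xi),y\rangle^2\le\frac2\alpha\sum_{r\in R}D(r)y(r)^2=\tO(\eps n)\|y\|^2.
$$
Together with \eqref{short}, this proves \eqref{g4} and \eqref{g5}.
\end{proof}

\section{Overdetermined systems of distances}\label{sec:over}
The following proposition is the main step. Its hypotheses say that there are only $K$ possible locations, whereas most pairs in $P\cap V$ span distances of multiplicity much smaller than $n^2/K$.

\begin{prop}\label{key}
Let $V\subset W\subset U$, and let $K\ge\max\{n,|W|\}$ and $\lambda>0$ satisfy $K\lambda\le\eps^3n^2$. Let $\G\subset\F$ be a nonempty family of subsets of $W$. Assume that, for every $P\in\G$, the set $P\cap V$ has at most $n^2/(2\ell^4)$ pairs that are $\lambda$-popular. Then $\G$ has a nonempty subfamily $\G'$, with $\Phi(\G')\ge\Phi(\G)-O(n/\ell)$, all of whose members have the same intersection with $V$.
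\end{prop}
\begin{proof}
It suffices to find a subfamily, at a cost of $O(n/\ell)$ in $\Phi$, for which
\begin{equation}\label{goal}
m:=\sum_{x\in V\setminus Z}\nu(x)\le n/\ell^2 .
\end{equation}
Indeed, at least half of its members then satisfy $|(P\cap V)\setminus Z|\le2n/\ell^2$. There are only $e^{O(n/\ell)}$ subsets of $U$ of that size, and we keep the members that share the most common one.

If $\lambda<1$, then every pair in $P$ is $\lambda$-popular, so $|P\cap V|\le n/\ell^2$, and \eqref{goal} holds for $\G$ itself. We therefore assume that $\lambda\ge1$, so that \eqref{over} holds.

Assign to each $P\in\G$ samples $S_0,\ldots,S_3$ as in Lemma~\ref{good}. There are at most $(n^4+1)^{8\alpha n}=e^{O(n/\ell)}$ possible quadruples of samples. Keep the members with the most common quadruple, and then pass to a regular subfamily by Lemma~\ref{regular}. We will prove \eqref{goal} for the resulting family. Its members have the same $s_0,\ldots,s_3$, and hence the same $w,B,Q,\Pi$. Each member satisfies \eqref{g1}--\eqref{g5} with its own vectors $\xi_i=s_i-P$.

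Let $P,P',P''$ be independent uniform members of the family, with vectors $\xi_i,\xi_i',\xi_i''$. Put $g:=P-\nu$ and $g'':=P''-\nu$. We estimate
$$
X:=\E\|\Pi B(g,g'')\|^2
$$
from above and from below. For matrices indexed by $W$, we write $\langle M,M'\rangle$ for the sum of the products of corresponding entries.

\paragraph{The upper bound.}
Here we use that $P$ and $P'$ are homometric. Expanding $B(\xi_1,\xi_2)$, we get
$$
B(P,s_1+s_2)=B(P,P)+B(s_1,s_2)-B(\xi_1,\xi_2).
$$
The same identity holds for $P'$, and $B(P,P)=B(P',P')$. So $v:=P-P'$ satisfies
$$
B(v,s_1+s_2)=B(\xi_1',\xi_2')-B(\xi_1,\xi_2).
$$
Since $\sum_b|v(b)|\le2n$, applying \eqref{g3} to $P$ and to $P'$ gives
\begin{equation}\label{homom}
\langle\Pi B(v,s_3),B(v,s_1+s_2)\rangle=\tO(\sqrt\eps\,n^2).
\end{equation}

We now replace the samples in \eqref{homom} by $P''$. Since $P''=s_3-\xi_3''$ and $2P''=s_1+s_2-\xi_1''-\xi_2''$, we have
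$$
2\|\Pi B(v,P'')\|^2=\langle\Pi B(v,s_3),B(v,s_1+s_2)\rangle-\sum_{x,b}v(x)v(b)M(x,b),
$$
where
$$
M(x,b):=\langle B(x,\xi_3''),\Pi B(b,s_1+s_2)\rangle+\langle B(x,\xi_1''+\xi_2''),\Pi B(b,P'')\rangle .
$$
The matrix $M$ depends only on $P''$. By \eqref{g4} and \eqref{g5}, each of its columns has norm $\tO(\sqrt\eps\,n)$. Averaging over $P$ and $P'$ turns $v(x)v(b)$ into $2C(x,b)$. By the Cauchy--Schwarz inequality and \eqref{Cbounds},
$$
|\langle C,M\rangle|\le\tO(\sqrt\eps\,n)\Bigl(\sum_b\nu(b)\Bigr)^{1/2}\Bigl(\sum_{x,b}\frac{C(x,b)^2}{\nu(b)}\Bigr)^{1/2}=\tO(\sqrt\eps\,n^2).
$$
Centering a random vector does not increase its second moment. Hence
\begin{equation}\label{upper}
X\le\E\|\Pi B(g,P'')\|^2=\tfrac12\E\|\Pi B(v,P'')\|^2=\tO(\sqrt\eps\,n^2).
\end{equation}

\paragraph{Three positive semidefinite matrices.}
For the lower bound we introduce
\begin{align*}
\Gamma_Q(x,b)&:=\E\langle QB(x,g),QB(b,g)\rangle,\\
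\Gamma(x,b)&:=\E\langle B(x,g),B(b,g)\rangle,\\
\Gamma_1(x,b)&:=\E\langle B(x,\xi_1),B(b,\xi_1)\rangle .
\end{align*}
Since $g$ and $g''$ are independent and have covariance matrix $C$,
\begin{equation}\label{split}
X=\E\|B(g,g'')\|^2-\E\|QB(g,g'')\|^2=\langle C,\Gamma\rangle-\langle C,\Gamma_Q\rangle .
\end{equation}
The vector $s_1$ is the same for all members, so $g$ is the centered version of $-\xi_1$. It follows that $0\preceq\Gamma_Q\preceq\Gamma\preceq\Gamma_1$ in the positive semidefinite order. It also follows, by \eqref{g1}, that $\Gamma_Q(b,b)\le\E\|QB(b,\xi_1)\|^2=\tO(\eps n)$. Thus every entry of $\Gamma_Q$ is $\tO(\eps n)$.

For a matrix $M$, put $\|M\|_\nu^2:=\sum_{x,b\notin Z}\nu(x)\nu(b)M(x,b)^2$. By Lemma~\ref{regular}(b),
\begin{equation}\label{diffuse}
|\langle C^0,M\rangle|\le\tO(\sqrt n)\,\|M\|_\nu .
\end{equation}
This seminorm is monotone on positive semidefinite matrices, since $0\preceq M\preceq M'$ implies $\operatorname{tr}M^2\le\operatorname{tr}M'^2$, and multiplying on both sides by a diagonal matrix preserves the order. By \eqref{g2}, every column of $\Gamma_1$ has norm $\tO(n)$. As $\nu\le\eps$ outside $Z$, we obtain
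$$
\|\Gamma_Q\|_\nu^2\le\|\Gamma\|_\nu^2\le\|\Gamma_1\|_\nu^2=\tO(\eps n^3).
$$
Therefore, using \eqref{diffuse} and $\sum C^+=\tO(n)$,
\begin{equation}\label{errors}
\langle C^0,\Gamma\rangle=\tO(\sqrt\eps\,n^2),\qquad
\langle C,\Gamma_Q\rangle=\langle C^0,\Gamma_Q\rangle+\langle C^+,\Gamma_Q\rangle=\tO(\sqrt\eps\,n^2).
\end{equation}

\paragraph{The lower bound.}
It remains to estimate $\langle C^+,\Gamma\rangle$. We have $\Gamma(x,b)=\sum_{a,c}k(x,b;a,c)C(a,c)$. Put
$$
\Gamma^+(x,b):=\sum_{a,c}k(x,b;a,c)\,C^+(a,c).
$$
Since $k(x,b;a,c)=k(a,c;x,b)$,
\begin{equation}\label{plus}
\langle C^+,\Gamma\rangle=\langle C,\Gamma^+\rangle=\langle C^+,\Gamma^+\rangle+\langle C^0,\Gamma^+\rangle .
\end{equation}
To bound the last term, expand
$$
\|\Gamma^+\|_\nu^2=\sum_{a,c,a',c'}C^+(a,c)C^+(a',c')\sum_{x,b\notin Z}\nu(x)\nu(b)\,k(x,b;a,c)\,k(x,b;a',c').
$$
If $c\ne c'$, then for each $x$ the point $b$ must lie on two given circles, centered at $c$ and $c'$. So the inner sum is at most $2\eps n$. The same bound holds if $a\ne a'$, with the roles of $x$ and $b$ exchanged. If $(a,c)=(a',c')$, then the inner sum is at most $n^2$, while $\sum(C^+)^2\le\eps\sum C^+=\tO(\eps n)$. Altogether $\|\Gamma^+\|_\nu^2=\tO(\eps n^3)$, and \eqref{diffuse} gives $\langle C^0,\Gamma^+\rangle=\tO(\sqrt\eps\,n^2)$.

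All the terms in the expansion of $\langle C^+,\Gamma^+\rangle$ are nonnegative. Keeping only those with $b=x$ and $c=a$, we get
$$
\langle C^+,\Gamma^+\rangle\ge\frac14\sum_{x,a\notin Z}\nu(x)\nu(a)\,w(|x-a|)^2 .
$$
Combining this with \eqref{upper}, \eqref{split}, \eqref{errors} and \eqref{plus}, we conclude that
\begin{equation}\label{smallmass}
\sum_{x,a\notin Z}\nu(x)\nu(a)\,w(|x-a|)^2=\tO(\sqrt\eps\,n^2).
\end{equation}

\paragraph{Few points of $V$ are undetermined.}
Write $m^2$ as the sum of $\nu(x)\nu(a)$ over $x,a\in V\setminus Z$. The pairs with $w(|x-a|)=1$ contribute $\tO(\sqrt\eps\,n^2)$, by \eqref{smallmass}. For the other pairs we use $\nu(x)\nu(a)\le\nu(x,a)+|C(x,a)|$. By our assumption and Lemma~\ref{lost}, each member $P$ has at most $n^2/(2\ell^4)+4\eps^2n^2$ pairs in $P\cap V$ with $w(|x-a|)<1$. With \eqref{Cbounds}, this gives
$$
m^2\le\tO(\sqrt\eps\,n^2)+\frac{n^2}{2\ell^4}+4\eps^2n^2+\tO(n^{3/2}).
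$$
The exponents hidden in $\tO$ do not depend on $A$. So the right-hand side is at most $n^2/\ell^4$, provided that $A$ and then $n$ are large enough. This proves \eqref{goal}, and with it the proposition.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
We may assume that $n$ is large, since $H_2(n)$ is finite and we may increase $C_0$. Take the family $\F'$ and the sets $V_j$ from Lemma~\ref{containers}. We treat these sets in the order $j=J,J-1,\ldots,j_0$, starting from $\G=\F'$.

Suppose that, for every $i>j$, all the members of the current family $\G$ have the same intersection with $V_i$. These intersections are then contained in $Z(\G)$. So every member lies in
$$
W:=Z(\G)\cup\bigcup_{i\le j}V_i .
$$
By Lemma~\ref{containers}(b), $|W|\le K$ for some $K$ with $n\le K\le\eps^42^{j+2}n+O(\ell n)$. Since $2^j\ge\eps^{-5}/(2e)$, we have
$$
K\lambda_j\le\ell^{13}n^2\bigl(4\eps^4+O(\ell\eps^5)\bigr)\le\eps^3n^2 .
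$$
By Lemma~\ref{containers}(c), Proposition~\ref{key} applies with $V=V_j$ and $\lambda=\lambda_j$. It gives a subfamily whose members also agree on $V_j$, and it decreases $\Phi$ by $O(n/\ell)$.

After $O(\ell)$ steps we reach a family with a single member, for which $\Phi=n\log L$. Adding up the losses, including the one in Lemma~\ref{containers}(a), we obtain
$$
\log|\F|\le\Phi(\F)\le n\log L+4n\log(1/\eps)+O(n)=9An\log\log n+O(n).
$$
Every set with distribution $\mu$ is congruent to a member of $\F$, so the theorem follows.
\hfill$\qed$

\section{Proof of Theorem~\ref{main2}}\label{sec:grid}
Put $m:=\lfloor\sqrt{n/\log n}\rfloor$, and consider the grid $\{1,\ldots,m\}^d$. It has $N:=m^d$ points, and $N\ge n$ for large $n$, because $d\ge3$. So it has at least $(N/n)^n$ subsets of size $n$.

The squared distance between two distinct grid points is an integer between $1$ and $dm^2$. In an $n$-point set, each such distance has fewer than $n^2$ possible multiplicities. The subsets therefore have at most $(n^2)^{dm^2}\le e^{2dn}$ different distance distributions, and some distribution is shared by at least $(N/n)^ne^{-2dn}$ of them.

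A congruent copy of a set is determined by the images of at most $d+1$ points that span its affine hull. Hence each congruence class contains at most $N^{d+1}$ subsets of the grid. We conclude that
$$
H_d(n)\ge\frac{(N/n)^n}{e^{2dn}N^{d+1}}\ge\left(\frac{c_d\,n^{d/2-1}}{(\log n)^{d/2}}\right)^n,
$$
for a suitable $c_d>0$ and all large $n$.
\hfill$\qed$

\begin{thebibliography}{99}

\bibitem{ALWZ}
R. Alweiss, S. Lovett, K. Wu and J. Zhang,
Improved bounds for the sunflower lemma,
{\it Ann. of Math.} 194 (2021), 795--815.

\bibitem{BK}
M. Boutin and G. Kemper,
On reconstructing $n$-point configurations from the distribution of distances or areas,
{\it Adv. in Appl. Math.} 32 (2004), 709--735.

\bibitem{Coh}
M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford,
Uniform sampling for matrix approximation,
{\it Proc. Innovations in Theoretical Computer Science} (2015), 181--190. Also in {\tt arXiv:1408.5099}.

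\bibitem{Dux}
P. Duxbury, L. Granlund, S. Gujarathi, P. Juhas and S. Billinge,
The unassigned distance geometry problem,
{\it Discrete Appl. Math.} 204 (2016), 117--132.

\bibitem{ES}
Gy. Elekes and M. Sharir,
Incidences in three dimensions and distinct distances in the plane,
{\it Combin. Probab. Comput.} 20 (2011), 571--608.

\bibitem{GK}
L. Guth and N. H. Katz,
On the Erd\H{o}s distinct distances problem in the plane,
{\it Ann. of Math.} 181 (2015), 155--190.

\bibitem{LSS}
P. Lemke, S. S. Skiena and W. D. Smith,
Reconstructing sets from interpoint distances,
in {\it Discrete and Computational Geometry: The Goodman--Pollack Festschrift}, Springer, 2003, 597--631.

\bibitem{Mon}
A. Montanari,
Estimating random variables from random sparse observations,
{\it European Trans. Telecommun.} 19 (2008), 385--403.

\bibitem{OD}
R. O'Donnell,
{\it Analysis of Boolean Functions},
Cambridge University Press, 2014.

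\bibitem{RT}
P. Raghavendra and N. Tan,
Approximating CSPs with global cardinality constraints using SDP hierarchies,
{\it Proc. 23rd ACM-SIAM Sympos. Discrete Algorithms} (2012), 373--387.

\bibitem{RS}
J. Rosenblatt and P. D. Seymour,
The structure of homometric sets,
{\it SIAM J. Algebraic Discrete Methods} 3 (1982), 343--350.

\bibitem{SSL}
S. S. Skiena, W. D. Smith and P. Lemke,
Reconstructing sets from interpoint distances (extended abstract),
{\it Proc. 6th Sympos. Computational Geometry} (1990), 332--339.

\end{thebibliography}
\end{document}
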